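\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Existence of a polyhedral graph with a Hamiltonian path and no convex net}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There is a $3$-connected cubic planar graph with $902$ vertices which has a Hamiltonian path, although no convex polyhedron with this graph has a convex net. This answers a question going back to Shephard in the negative. In larger examples, every edge unfolding of every realization has linearly many reflex angles.
\end{abstract}

\section{Introduction}

A {\it realization} of a graph $G$ is a convex polyhedron in $\mathbb R^3$ whose vertices and edges form $G$. We call $G$ {\it polyhedral} if it is simple, planar and $3$-connected. The two notions are linked by a classical result (see \cite{Zie}):

{\it (Steinitz's theorem). A graph has a realization if and only if it is polyhedral.}

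The surface of a convex polyhedron, cut along a spanning tree of edges, can be developed into the plane. If the result is a simple polygon, it is called a {\it net}. Whether every convex polyhedron has a net is D\"urer's problem, stated by Shephard in 1975 \cite{She}. Barish gave a counterexample in November 2026 \cite{Bar}. The answer changes if we may choose the realization: Ghomi \cite{Gho} proved that every polyhedral graph has a realization with a net.

The main subject of Shephard's paper is {\it convex} nets. For these there is a combinatorial obstruction. If the net is convex, every leaf of the cut tree has curvature at least $\pi$, while the total curvature is $4\pi$. So, except on a tetrahedron, the tree has at most three leaves (see \cite{She,DDLO}). A Hamiltonian path is a spanning tree with only two leaves, and it removes this obstruction. This leads to the following question, which goes back to \cite{She}:

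{\it Let a convex polyhedron have a Hamiltonian path. Is it combinatorially equivalent to a polyhedron with a convex net?}

We show that the answer is no, even for simple polyhedra. The net may be cut along any spanning tree and may have angles equal to $\pi$. On the other hand, a Hamiltonian {\it cycle} is always enough.

Several negative results on related questions are known. Demaine, Demaine and Uehara \cite{DDU} found domes which have Hamiltonian paths, all of them giving overlap. O'Rourke \cite{OR} showed that every polyhedral graph has a realization with an overlapping unfolding. These results choose one bad realization, whereas we must exclude all realizations at once. We know of no earlier obstruction to convex nets that holds for all realizations, other than the count of leaves above.

We use three earlier ideas. Tarasov \cite{Tar} showed that small curvature forces the cuts of a pseudo-edge unfolding to be monotone, and he played this against a gadget which leaves the cuts no choice. We follow the same plan, with a linear function in place of his distance from a weighted center. Our obstruction to monotonicity is a local form of the condition of Holt and Klee \cite{HK} on monotone paths. The route of the cut is forced by Tutte's fragment \cite{Tut}. Everything needed from these three works is proved below.

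\medskip
Outline of the proof:
\begin{enumerate}
\item A criterion for non-convexity. At a vertex of degree $3$, the cut of a convex net turns in space by at most the curvature. A certain pattern of edges along a path forces it to turn by at least $\pi$ in every realization.
\item Construction of the gadget. We build a cubic graph with a Hamiltonian path and many disjoint windows. A tree without leaves or branch vertices in a window must run through this pattern.
\item Proof of the main theorem. There is not enough curvature for five windows.
\item A Hamiltonian cycle is sufficient.
\end{enumerate}

\section{Definitions}

Throughout, $P$ is a realization of a polyhedral graph $G$, and $T$ is a spanning tree of $G$. The faces of $G$ in its plane embedding are those of $P$.

\medskip\noindent
{\bf Definition 1.} The edges of $T$ at a vertex $v$ divide the faces around $v$ into {\it sectors}; a leaf has one sector. The {\it angle} of a sector is the sum of its face angles at $v$. These are the interior angles of the unfolding of $P$ along $T$. An angle greater than $\pi$ is {\it reflex}. A convex net has no reflex angles.

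\medskip\noindent
{\bf Definition 2.} The {\it curvature} $\kappa(v)$ is $2\pi$ minus the sum of all face angles at $v$. It is positive, and $\sum_v\kappa(v)=4\pi$. The {\it excess} $\varepsilon(v)$ is the sum of $\sigma-\pi$ over the reflex sector angles $\sigma$ at $v$. We put
$$E(P,T)=\sum_v\varepsilon(v),\qquad w(v)=\kappa(v)+\varepsilon(v).$$
We call $w(v)$ the {\it weight} of $v$. All weights are positive, and
$$\sum_v w(v)=4\pi+E(P,T). \eqno(1)$$

\medskip\noindent
{\bf Definition 3.} The {\it turn} of a polygonal path in $\mathbb R^3$ at an inner vertex is the angle between the directions of the incoming and the outgoing edge. The {\it total turn} is the sum of the turns.

\medskip\noindent
{\bf Definition 4.} A {\it belt} is a set of three edges of $G$, any two of which lie on a common face. For example, the edges at a vertex of degree $3$ form a belt.

\medskip\noindent
{\bf Definition 5.} Let $\Pi$ be a path in $G$, and let $g$ be an edge of $G$ with both ends on $\Pi$. We say that $g$ {\it passes over} an edge $e$ of $\Pi$ if $e$ lies on the part of $\Pi$ between the ends of $g$.

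\medskip\noindent
{\bf Definition 6.} A path $\Pi$ is {\it obstructed} if it has edges $p,q,r$, and there are four distinct edges $g_1,g_2,g_3,g_4$ of $G$ with ends on $\Pi$, such that:\\
(i) $\{p,g_1,g_2\}$ and $\{r,g_3,g_4\}$ are belts;\\
(ii) each of $g_1,g_2$ passes over $p$ and $q$;\\
(iii) each of $g_3,g_4$ passes over $q$ and $r$.\\
This property depends only on $G$ and $\Pi$, not on the realization.

\medskip\noindent
{\bf Definition 7.} Let $G'$ and $G''$ be disjoint cubic polyhedral graphs with vertices $x\in G'$ and $y\in G''$. Fix any bijection between the edges at $x$ and the edges at $y$. The {\it splice} of $G'$ and $G''$ is obtained by deleting $x$ and $y$ and replacing each pair of corresponding edges $x'x$, $yy'$ by one edge $x'y'$. We identify the new edge with each of the two edges it replaces.

\section{A criterion for non-convexity of an unfolding}

We first bound the turn of the cut from above by the weight. Then we bound it from below along an obstructed path.

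\begin{lemma}\label{local}
If $v$ is a leaf of $T$, then $w(v)\ge\pi$. If $v$ has degree $3$ in $G$ and degree $2$ in $T$, then the turn of $T$ at $v$ is at most $w(v)$.
\end{lemma}

Proof.
\begin{enumerate}
\item The only sector at a leaf has angle $2\pi-\kappa(v)$. Hence $\varepsilon(v)\ge\pi-\kappa(v)$.
\item In the second case one sector is a single face. Its angle $\alpha$ is the angle in space between the two cut edges, so the turn is $\pi-\alpha$. Let $\sigma$ be the angle of the other sector. Since $\kappa(v)=2\pi-\alpha-\sigma$,
$$\pi-\alpha=\kappa(v)+(\sigma-\pi)\le w(v).$$
\end{enumerate}
\hfill$\square$

\begin{thm}\label{turn}
In every realization of $G$, an obstructed path has total turn at least $\pi$.
\end{thm}

Proof. Suppose that an obstructed path $\Pi$ has total turn less than $\pi$ in a realization $P$.
\begin{enumerate}
\item Take the unit direction vectors of the edges of $\Pi$ in order, and join consecutive ones by shortest arcs on the unit sphere. We get a curve of length less than $\pi$. Its midpoint $u$ is at distance less than $\pi/2$ from all its points. So the linear function $h(x)=\langle u,x\rangle$ increases strictly along $\Pi$.

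\item Call a plane $h=c$ a {\it level} if it meets $P$ and contains no vertex of $P$. A level cuts $P$ in a convex polygon, whose vertices are the points where it crosses edges of $P$.

If the level crosses an edge $e$, let $\varphi(e)\in(0,\pi)$ be the exterior angle of the polygon at the crossing point. This number does not depend on the level. Indeed, it is determined by the section of the dihedral wedge of $P$ at $e$, and these sections are translates of each other along $e$. For every level,
$$\sum_{e\ \mathrm{crossed}}\varphi(e)=2\pi. \eqno(2)$$

\item Suppose that a level crosses an edge $e$ of $\Pi$, and that $g$ passes over $e$. As $h$ increases along $\Pi$, the ends of $g$ lie on opposite sides of the level. So the level crosses $g$ too.

\item Take a level crossing $p$. By step 3 it crosses $g_1$ and $g_2$. If two crossed edges lie on a common face, their crossing points are joined by a side of the section. Since $\{p,g_1,g_2\}$ is a belt, the section has three pairwise adjacent vertices, and so it is a triangle. By (2),
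$$\varphi(g_1)+\varphi(g_2)=2\pi-\varphi(p)>\pi.$$
A level crossing $r$ gives in the same way $\varphi(g_3)+\varphi(g_4)>\pi$.

\item Now take a level crossing $q$. By step 3 it crosses all four edges $g_1,\dots,g_4$. By step 4 their exterior angles add up to more than $2\pi$. This contradicts (2).
\end{enumerate}
\hfill$\square$

\section{Construction of the gadget}

The gadget is a chain of triangular prisms in which the vertices are replaced by Tutte's fragments. Only the following properties of it are used later.

\begin{thm}\label{gadget}
For every $k\ge1$ there are a cubic polyhedral graph $G_k$ with $180k+2$ vertices and disjoint sets $W_1,\dots,W_k$ of $180$ vertices each, called windows, such that:\\
1. $G_k$ has a Hamiltonian path.\\
2. If $T$ is a spanning tree of $G_k$ and every vertex of a window $W_l$ has degree $2$ in $T$, then $T$ contains an obstructed path with vertex set $W_l$.
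\end{thm}

Outline of the proof:\\
1. Splices preserve polyhedral graphs and belts.\\
2. The chain of prisms.\\
3. Tutte's fragment.\\
4. The graph $G_k$ and its Hamiltonian path.\\
5.--7. The route of a tree through a window.

\medskip
Proof.
\begin{enumerate}
\item {\it A splice of cubic polyhedral graphs $G'$ and $G''$ is a cubic polyhedral graph. Every belt of $G'$ or $G''$ remains a belt in it.}

The splice is clearly cubic and simple. Draw $G'$ and $G''$ on two spheres, and remove small discs around $x$ and $y$. Three edges have only two cyclic orders. So, after reflecting one sphere if necessary, we can glue along the boundary circles according to the given bijection. This embeds the splice in a sphere. Each face at $x$ merges with a face at $y$, and the other faces do not change. Hence edges on a common face stay on a common face.

For cubic graphs, $3$-connectivity is equivalent to $3$-edge-connectivity. Suppose that the splice has an edge cut with at most two edges. The graphs $G'-x$ and $G''-y$ are $2$-connected, so this cut does not divide both of them. Say it does not divide $G''-y$. Contracting $G''-y$ to a vertex, we get an edge cut of $G'$ with at most two edges, which is impossible.

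\item Consider the graph with vertices $s,a,b,c,d,t$ and edges
$$sa,\ ab,\ bc,\ cd,\ dt,\qquad sc,\ sd,\ at,\ bt.$$
It is the graph of a prism with triangles $scd$ and $abt$. Take $m=3k$ copies of it, indexed by $i=1,\dots,m$. For $i<m$, splice copy $i$ at $t_i$ with copy $i+1$ at $s_{i+1}$, so that the three new edges are
$$B_i=\{\,d_ia_{i+1},\ \ a_ic_{i+1},\ \ b_id_{i+1}\,\}.$$
By step 1 we get a cubic polyhedral graph $H$, and each $B_i$ is a belt. Put $s=s_1$ and $t=t_m$. The graph $H$ has the Hamiltonian path
$$s,\ a_1,b_1,c_1,d_1,\ a_2,b_2,c_2,d_2,\ \dots,\ a_m,b_m,c_m,d_m,\ t. \eqno(3)$$
At each of the $4m$ inner vertices of (3) there are an {\it incoming} edge, an {\it outgoing} edge, and a third edge not on the path.

\item Let $F$ be the plane graph with vertices $z,1,2,\dots,15$ and the following faces:
\begin{center}
\begin{tabular}{ll}
hexagon: & $(z,6,7,8,9,1)$;\\
quadrilaterals: & $(z,4,5,6)$, $(1,2,10,9)$, $(7,8,14,13)$;\\
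pentagons: & $(z,1,2,3,4)$, $(2,3,11,15,10)$, $(3,4,5,12,11)$,\\
 & $(5,6,7,13,12)$, $(8,9,10,15,14)$, $(11,12,13,14,15)$.
\end{tabular}
\end{center}
This is Tutte's fragment \cite{Tut}, completed by the vertex $z$. It is cubic, and any two of its faces are disjoint or meet in one edge, so it is polyhedral. The neighbors of $z$ are $1$, $4$ and $6$. The graph $F-z$ has the Hamiltonian path
$$6,7,13,12,5,4,3,11,15,14,8,9,10,2,1. \eqno(4)$$

{\it Every Hamiltonian cycle of $F$ contains the edge $\{z,1\}$.}

Suppose that some Hamiltonian cycle omits this edge. Put $\delta(f)=1$ for the faces on the same side of the cycle as the hexagon, and $\delta(f)=-1$ for the others. Each side of the cycle is a $16$-gon divided by diagonals. So the numbers $|f|-2$ add up to $14$ on each side, and
$$\sum_f\delta(f)\,(|f|-2)=0$$
(Grinberg's identity \cite{Gri}). Let $Q$ be the sum of $\delta$ over the three quadrilaterals. Modulo $3$ the identity reads $2Q+4\equiv0$, that is, $Q\equiv1$.

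The cycle contains the edges $\{z,6\}$ and $\{9,1\}$. They separate the hexagon from $(z,4,5,6)$ and from $(1,2,10,9)$, respectively. Hence $Q=-1$ or $Q=-3$, a contradiction.

\item At every inner vertex $v$ of (3), splice in a copy of $F$ at its vertex $z$. Match the incoming edge with $\{z,6\}$, the outgoing edge with $\{z,1\}$, and the third edge with $\{z,4\}$. Call the resulting graph $G_k$. The copy of $F-z$ which replaces $v$ is the {\it block} $[v]$. We keep the names of the edges of $H$ for the corresponding edges of $G_k$.

By step 1, $G_k$ is cubic and polyhedral, and each $B_i$ is still a belt. The number of vertices is $15\cdot4m+2=180k+2$. Following (3), and crossing each block along (4), we get a Hamiltonian path. This proves property 1.

For $l=1,\dots,k$ put $j=3l-1$. The window $W_l$ consists of the vertices of the twelve consecutive blocks
$$[a_{j-1}],[b_{j-1}],[c_{j-1}],[d_{j-1}],\quad [a_j],[b_j],[c_j],[d_j],\quad [a_{j+1}],[b_{j+1}],[c_{j+1}],[d_{j+1}]. \eqno(5)$$

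\item Let $T$ be a spanning tree in which every vertex of $W_l$ has degree $2$, and let $X$ be a block of $W_l$. The subgraph of $T$ induced on $X$ has no cycles, so it is a union of disjoint paths. Exactly two edges of $T$ leave $X$ from each of these paths. Only three edges of $G_k$ leave $X$, so there is just one path, and it covers $X$.

Together with its two leaving edges, this path gives a Hamiltonian cycle of $F$. By step 3, one of these two edges is the outgoing edge of $X$.

\item Thus the eleven edges joining consecutive blocks of (5) belong to $T$. Each of them is attached to an end of the path in each of its two blocks. So the twelve paths are joined into one path $\Pi\subset T$ with vertex set $W_l$. It visits the blocks one after another in the order (5).

\item Put
$$p=d_{j-1}a_j,\qquad q=b_jc_j,\qquad r=d_ja_{j+1},$$
$$g_1=a_{j-1}c_j,\qquad g_2=b_{j-1}d_j,\qquad g_3=a_jc_{j+1},\qquad g_4=b_jd_{j+1}.$$
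The edges $p,q,r$ lie on $\Pi$ in this order. The sets $\{p,g_1,g_2\}=B_{j-1}$ and $\{r,g_3,g_4\}=B_j$ are belts. By (5), the edges $g_1,g_2$ start in blocks before $p$ and end in blocks after $q$. The edges $g_3,g_4$ start in blocks before $q$ and end in blocks after $r$. So $\Pi$ is obstructed, which proves property 2.
\end{enumerate}
\hfill$\square$

\section{Proof of the main theorem}

\begin{thm}\label{main}
For every realization $P$ of $G_k$ and every spanning tree $T$,
$$E(P,T)>\big(\lceil k/2\rceil-3\big)\,\pi. \eqno(6)$$
For $k\ge5$ the unfolding therefore has at least $\lceil k/2\rceil-2$ reflex angles. In particular, the graph $G_5$ has $902$ vertices and a Hamiltonian path, and no realization of it has a convex net.
\end{thm}

Proof. Let $\beta$ be the number of vertices of degree $3$ in $T$. Since $G_k$ is cubic, $T$ has $\beta+2$ leaves.
\begin{enumerate}
\item By Lemma~\ref{local}, each leaf has weight at least $\pi$. Some vertex is not a leaf, and its weight is positive. So by (1)
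$$4\pi+E(P,T)>(\beta+2)\pi. \eqno(7)$$

\item We claim that a window containing no vertex of degree $3$ in $T$ has total weight at least $\pi$. If it contains a leaf, this follows from Lemma~\ref{local}. Otherwise all its vertices have degree $2$ in $T$. By Theorem~\ref{gadget} they form an obstructed path in $T$. By Theorem~\ref{turn} this path has total turn at least $\pi$. By Lemma~\ref{local} the total turn is at most the weight of the window. This proves the claim.

\item The windows are disjoint, so the claim applies to at least $k-\beta$ of them. The vertex $s$ lies in no window and has positive weight. So by (1)
$$4\pi+E(P,T)>(k-\beta)\pi. \eqno(8)$$

\item The integers $\beta+2$ and $k-\beta$ have sum $k+2$. Hence one of them is at least $\lceil k/2\rceil+1$, and (7) and (8) give (6).

For $k\ge5$ the right side of (6) is non-negative. Every sector angle is less than $2\pi$, so each reflex angle contributes less than $\pi$ to $E(P,T)$. Thus there are more than $\lceil k/2\rceil-3$ reflex angles. For $k=5$ there is at least one, and the unfolding is not a convex polygon.
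\end{enumerate}
\hfill$\square$

\section{A Hamiltonian cycle is sufficient}

The word ``path'' in Theorem~\ref{main} cannot be replaced by ``cycle''. This is a short consequence of the following result, and we claim no novelty for it.

{\it (Barnette's theorem \cite{Barn}). For every cycle $C$ in a polyhedral graph there are a realization $P$ and a parallel projection of $P$ onto a polygon $D$ such that the preimage in $P$ of the boundary of $D$ is exactly $C$.}

\begin{thm}
Every polyhedral graph with a Hamiltonian cycle has a realization with a convex net, all of whose angles are less than $\pi$.
\end{thm}

Proof.
\begin{enumerate}
\item Apply Barnette's theorem to a Hamiltonian cycle $C$. Write points of $\mathbb R^3$ as $(x,\zeta)$ with $x\in\mathbb R^2$, so that the projection forgets $\zeta$. No face of $P$ is vertical. So the vertices and edges of $C$ project bijectively to the vertices and sides of $D$.

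\item Choose a side $ab$ of $D$. Let $\lambda_0,\lambda_1,\lambda_2$ be non-zero affine functions which are non-negative on $D$ and vanish on $ab$ and on the two adjacent sides, respectively. They are linearly independent, and $\lambda=\lambda_0+\lambda_1+\lambda_2$ is positive on $D$. Let $\psi(x)$ be the point with barycentric coordinates $\lambda_i(x)/\lambda(x)$ in a fixed equilateral triangle.

For $\eta>0$, the projective map
$$(x,\zeta)\mapsto\big(\psi(x),\ \eta\,\zeta/\lambda(x)\big)$$
takes $P$ to another realization $P_\eta$. Its projection is the polygon $\psi(D)$, which has angles $\pi/3$ at $\psi(a)$ and $\psi(b)$.

\item The cycle $C$ divides the surface of $P_\eta$ into two parts, each projecting bijectively onto $\psi(D)$. As $\eta\to0$, the angle of either part at a vertex tends to the corresponding angle of $\psi(D)$.

Cut along all edges of $C$ except the one over $ab$. The sector angles at the two leaves tend to $2\pi/3$. The other sector angles tend to angles of $\psi(D)$. So for small $\eta$ all of them are less than $\pi$. A flat disc with this property develops onto a convex polygon.
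\end{enumerate}
\hfill$\square$

We have not characterized the graphs which have a realization with a convex net. The proof of Theorem~\ref{main} uses vertices of degree $3$ in an essential way, and it leaves open whether a Hamiltonian path is sufficient for simplicial polyhedra.

\end{document}
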